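\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tv}{\widetilde v_h}
\newcommand{\tu}{\widetilde u_h}

\title{A local approximation for a fractional reaction-diffusion equation, an optimal storage analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each time step for a subdiffusion equation involves the whole past. With $M$ finite element unknowns, the known fast methods store on the order of $M\log^2M$ numbers. We prove that this cannot be improved by compressing the kernel alone, and that nevertheless $O(M)$ numbers suffice, as for the heat equation. The fractional equation is replaced by a system of $O(M)$ ordinary differential equations with optimal-order spatial errors, also for nonsmooth data and nonlinear problems. Time stepping of any degree $p$ then gives an error $O(\tau^{p+1}+h^2)$ with $O(M)$ storage, which is optimal among all one-pass methods. For the Caputo $L1$ scheme with steps of size $h$, the entire history fits in $o(M)$ numbers. Finally, the asymptotic memory needed to restart a subdiffusion process is shown to equal that of classical diffusion in two dimensions, and to be smaller in three.
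\end{abstract}

\section{Introduction}
This paper concerns the cost of solving the subdiffusion equation
\begin{equation}\label{eq:rl}
\partial_tu+\partial_t^{1-\alpha}\A u=f\quad\text{in }\Omega\times(0,T),\qquad u(0)=u_0,
\end{equation}
with $u=0$ on $\partial\Omega$. Here $0<\alpha<1$, $\Omega\subset\R^d$ is a bounded convex polyhedron, and $\A u=-\nabla\cdot(\kappa\nabla u)+au$ with smooth coefficients $\kappa>0$ and $a\ge0$ on $\overline\Omega$. We write $\partial_t^\beta=\partial_t\I^{1-\beta}$, where $\I^\beta$ is convolution with $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$. Applying $\I^{1-\alpha}$ to \eqref{eq:rl} gives
\begin{equation}\label{eq:cap}
\partial_t^\alpha v+\A v=g+\I^{1-\alpha}f,
\end{equation}
where we may take either
\begin{equation}\label{eq:choice}
v=u-u_0,\quad g=-\A u_0,\qquad\text{or}\qquad v=u,\quad g=\omega_{1-\alpha}(t)u_0.
\end{equation}
With $f=0$ and a general $g$, equation \eqref{eq:cap} is the usual Caputo problem.

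Mustapha \cite{Mustapha} proved an $O(\tau^2+h^2)$ error bound for an $L1$ finite element scheme for \eqref{eq:rl} on graded meshes. With $N$ steps and $M$ spatial unknowns, that scheme stores $O(NM)$ numbers. Its limit as $\alpha\to1$, the Crank--Nicolson method, stores $O(M)$. Accuracy on nonuniform meshes has been studied extensively; see for instance \cite{GuoLF,KoptevaWang,LiMa,MMD,SOG}. The gap in cost has been narrowed by fast methods that compress the kernel \cite{BH,DES,JZZZ,KW,McLean,SLL}. For a step $\tau$ and a tolerance $\epsilon$, the best of these keep $O(\log\frac1\tau\log\frac1\epsilon)$ finite element functions. This amounts to $M\log^2M$ numbers when $\tau$ and $\epsilon$ are powers of $h$.

We close the remaining gap, to our knowledge for the first time. The history term in \eqref{eq:cap} contains no spatial derivative. As a result, a kernel error that acts only on the spatial scale $H$ reaches the solution multiplied by $H^4$. A bounded number of exponentials is therefore enough on the finest scale, and $O(j^2)$ exponentials are enough on the scale $2^jh$. That scale has only $O(2^{-jd}M)$ degrees of freedom, so the total is $O(M)$. No smoothness in time is needed for this argument.

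Several ingredients come from earlier work. Exponential sums based on the trapezoidal rule are due to Beylkin and Monz\'on \cite{BM}, among others, and our spatial decomposition is that of Alpert \cite{Alpert} and Tausch and White \cite{TW}. The closest ideas that we know are the two-grid treatment of lower-order memory terms by Wang and Hong \cite{WH}, and the sparse tensor methods for the heat equation \cite{GO} and the spectral fractional Laplacian \cite{BMNOSS}. The resolvent technique follows \cite{LST}. The use of the Borsuk--Ulam theorem for lower bounds follows \cite{DHM}.

Outline of the paper. Section \ref{sec:method} constructs a system of $O(M)$ ordinary differential equations. Section \ref{sec:error} shows that it approximates \eqref{eq:rl} with optimal order (Theorem \ref{thm:semi}), and treats nonlinear, time-dependent operators (Theorem \ref{thm:nonlin}). Section \ref{sec:full} gives fully-discrete methods of every order with $O(M)$ storage (Theorem \ref{thm:dg}), and an $L1$ scheme whose history is smaller than one solution vector (Theorem \ref{thm:l1}). Section \ref{sec:lower} contains the lower bounds (Theorem \ref{thm:lower}) and the comparison with classical diffusion (Theorem \ref{thm:weyl}).

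We use two standard tools. Put $\Sigma=\{s\ne0:|\arg s|\le3\pi/4\}$. The first lemma follows by integrating along the rays of $\partial\Sigma$, joined by the arc $|s|=1/t$ in $\Sigma$. The second is \cite[Theorem 5.1]{TrW}.

\begin{lemma}\label{lem:laplace}
If $F$ is analytic on $\Sigma$ and $\|F(s)\|\le C_0|s|^{-\mu}$ there, with $\mu\in\R$, then the integral $\frac1{2\pi i}\int e^{st}F(s)\,ds$ over this contour has norm at most $C_\mu C_0t^{\mu-1}$.
\end{lemma}

\begin{lemma}\label{lem:trap}
Let $F$ be analytic in the strip $|\operatorname{Im}\xi|<\eta$ and tend to zero uniformly at infinity. If the integral of $|F|$ over each horizontal line in the strip is at most $C_0$, then for $m>0$,
\[
\Big|\frac1m\sum_{k\in\mathbb Z}F(k/m)-\int_\R F\,d\xi\Big|\le\frac{2C_0}{e^{2\pi\eta m}-1}.
\]
\end{lemma}

The norms of $L_2(\Omega)$ and $H^\ell(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_\ell$, and $A(\cdot,\cdot)$ is the form associated with $\A$. Let $V_h\subset H^1_0(\Omega)$ be the continuous piecewise-linear space on a quasi-uniform triangulation of size $h\le1$, with $M=\dim V_h\simeq h^{-d}$. Let $A_h$ be the discrete elliptic operator, and let $P_h$ and $R_h$ be the $L_2$ and Ritz projections. Recall from \cite{Thomee} that
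\begin{equation}\label{eq:ell}
\|\A^{-1}-A_h^{-1}P_h\|\le Ch^2.
\end{equation}
Positive constants $c$ and $C$ may depend on $\alpha$, $\Omega$, the coefficients, $T$, the degree $p$ and the grading, but never on $h$ or $N$.

\section{Numerical method}\label{sec:method}
We first split the spatial scales. Put $h_j=2^jh$ for $0\le j\le J$, where $h_J\simeq1$ and a cube of side $h_J$ contains $\Omega$. Subdivide this cube dyadically. For $j\ge1$, a \emph{cluster} of level $j$ is the union of the elements whose barycentres lie in one half-open cube of side $h_j$. The clusters of level $0$ are the elements themselves.

Let $\Pi_j$ be the $L_2$ projection onto the functions that are affine on each cluster of level $j$, with no continuity imposed. Set
\[
\Pi_{J+1}=0,\qquad Q_j=\Pi_j-\Pi_{j+1},\qquad W_j=\operatorname{range}Q_j .
\]
The $Q_j$ are mutually orthogonal projections. Their sum $\Pi_0$ is the identity on $V_h$, and $\dim W_j\le Ch_j^{-d}$.

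Each cluster has a bounded number of children. Hence the passage from orthonormal affine bases on the children to one on the parent, together with a local basis of $W_j$, is an orthogonal matrix of bounded size. All the components $Q_j\chi$ of $\chi\in V_h$ can therefore be computed, or recombined, in $O(M)$ operations.

\begin{lemma}\label{lem:Q}
For $\phi\in H^\ell(\Omega)$ with $\ell=1,2$, and for $\chi\in V_h$,
\[
\|Q_j\phi\|\le Ch_j^\ell\|\phi\|_\ell,\qquad \|Q_j\chi\|\le Ch_j^2\|A_h\chi\|.
\]
\end{lemma}
\begin{proof}
The first bound is trivial for $j=J$. For $j<J$ we have $\|Q_j\phi\|\le\|\phi-\Pi_{j+1}\phi\|$. Each cluster of level $j+1$ lies in the double of its cube, and these doubles have bounded overlap. Extend $\phi$ boundedly to $H^\ell(\R^d)$ and apply the Bramble--Hilbert lemma on each double. For the second bound, take $\phi=\A^{-1}A_h\chi$. Then $\|\phi\|_2\le C\|A_h\chi\|$, and $\|\phi-\chi\|\le Ch^2\|A_h\chi\|$ by \eqref{eq:ell}.
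\end{proof}

Next we approximate the symbols $s^{\alpha-1}$ and $s^\alpha$. Fix an integer $\bar k\ge2/\min\{\alpha,1-\alpha\}$. For integers $m\ge1$ and $k\in\mathbb Z$, put
\[
x_k=e^{k/m},\qquad w_k=\frac{\sin\alpha\pi}{\pi m}\,x_k^\alpha,\qquad b=\sum_{k>\bar km^2}\frac{w_k}{x_k},
\]
and define
\[
q_m(s)=\sum_{|k|\le\bar km^2}\frac{w_k}{s+x_k},\qquad r_m(s)=s\big(b+q_m(s)\big).
\]

\begin{lemma}\label{lem:rat}
For $s\in\Sigma$, the argument of $r_m(s)$ lies between $0$ and $\arg s$. Moreover, uniformly in $m$,
\begin{gather}
|q_m(s)|\le C|s|^{\alpha-1},\qquad |q_m(s)-s^{\alpha-1}|\le Ce^{-m}\big(|s|^{\alpha/2-1}+|s|^{(\alpha-1)/2}\big),\label{eq:q}\\
|r_m(s)-s^\alpha|\le Ce^{-m}\big(|s|^{\alpha/2}+|s|\big),\label{eq:r}\\
c|s|^\alpha\le|r_m(s)|\le C|s|\ \text{ if }|s|\ge1,\qquad \re r_m(i\xi)\ge c\ \text{ if }\xi\in\R,\ |\xi|\ge1.\label{eq:rlow}
\end{gather}
\end{lemma}
\begin{proof}
The function $F(\xi)=\pi^{-1}\sin(\alpha\pi)\,e^{\alpha\xi}/(s+e^\xi)$ has integral $s^{\alpha-1}$ over $\R$. For $|\operatorname{Im}\xi|<\pi/8$ we have $|s+e^\xi|\ge c(|s|+e^{\re\xi})$. Lemma \ref{lem:trap} gives
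\[
\Big|\sum_{k\in\mathbb Z}\frac{w_k}{s+x_k}-s^{\alpha-1}\Big|\le Ce^{-m}|s|^{\alpha-1}.
\]
Used with $|s|$ in place of $s$, this yields the first bound in \eqref{eq:q}.

For the omitted terms we use $|s+x_k|^{-1}\le C|s|^{\theta-1}x_k^{-\theta}$. Take $\theta=\alpha/2$ when $k<-\bar km^2$, and $\theta=(1+\alpha)/2$ when $k>\bar km^2$. By the choice of $\bar k$, both geometric sums $\sum w_kx_k^{-\theta}$ are at most $Ce^{-m}$. This proves the second bound in \eqref{eq:q}. Since also $b\le Ce^{-m}$, we obtain \eqref{eq:r} and the upper bound in \eqref{eq:rlow}.

The terms $bs$ and $w_ks/(s+x_k)$ all have arguments between $0$ and $\arg s$. So does their sum, whose modulus is thus at least $\cos(3\pi/8)$ times the sum of the moduli. It follows that
\[
|r_m(s)|\ge c\sum_{k\ge0}\frac{w_k|s|}{|s|+x_k}.
\]
If $|s|\ge1$, at least $m$ indices $k\ge0$ satisfy $|s|\le x_k\le e|s|$, and each contributes at least $c|s|^\alpha/m$. Finally, for $|\xi|\ge1$,
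\[
\re r_m(i\xi)=\sum_{|k|\le\bar km^2}\frac{w_k\xi^2}{\xi^2+x_k^2}\ge\frac12\sum_{k=-m}^0w_k\ge c.\qedhere
\]
\end{proof}

We can now define the method. Set
\[
t_*=h^{2/\alpha},\qquad m_j=3j+1,
\]
and write $x_{jk}$, $w_{jk}$, $b_j$ for the above quantities with $m=m_j$. The unknowns are $\tv(t)\in V_h$ and $y_{jk}(t),z_{jk}(t)\in W_j$, for $0\le j\le J$ and $|k|\le\bar km_j^2$. They vanish at $t=0$ and satisfy, for all $\chi\in V_h$,
\begin{equation}\label{eq:ode}
\begin{gathered}
h^{-2}\sum_j\Big\langle b_jt_*Q_j\tv'+\sum_kw_{jk}(Q_j\tv-y_{jk}),\chi\Big\rangle+A(\tv,\chi)
=\ip{g,\chi}+T^{1-\alpha}\sum_{j,k}w_{jk}\ip{z_{jk},\chi},\\
t_*y_{jk}'+x_{jk}y_{jk}=x_{jk}Q_j\tv,\qquad Tz_{jk}'+x_{jk}z_{jk}=Q_jf.
\end{gathered}
\end{equation}
This system has no history term. Its dimension is at most
\begin{equation}\label{eq:dim}
M+Ch^{-d}\sum_{j\ge0}(3j+1)^22^{-jd}\le CM,
\end{equation}
with $C$ independent of $T$. For the two choices in \eqref{eq:choice}, we approximate $u$ by $\tu=R_hu_0+\tv$ and by $\tu=\tv$, respectively.

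Multiply the equation for $y_{jk}$ by $h^{-2}w_{jk}/x_{jk}$. The equations for $(\tv,y)$ then become symmetric, with positive definite mass and stiffness forms
\begin{equation}\label{eq:forms}
\frac{t_*}{h^2}\Big(\sum_jb_j\|Q_j\chi\|^2+\sum_{j,k}\frac{w_{jk}}{x_{jk}}\|y_{jk}\|^2\Big),\qquad
A(\chi,\chi)+\frac1{h^2}\sum_{j,k}w_{jk}\|Q_j\chi-y_{jk}\|^2.
\end{equation}
The equations for $z$ are decoupled. Hence \eqref{eq:ode} has the form
\begin{equation}\label{eq:L}
Y'+\mathbf LY=\mathbf B_1f+\mathbf B_2g,\qquad Y(0)=0,
\end{equation}
where all eigenvalues of $\mathbf L$ are positive.

\section{Error analysis}\label{sec:error}
For $s\in\Sigma$, define
\[
\delta_j=h^{-2}r_{m_j}(st_*),\qquad D(s)=P_h\sum_j\delta_jQ_j,\qquad \Theta(s)=T^{1-\alpha}\sum_jq_{m_j}(sT)Q_j,
\]
and the resolvents
\[
K_0=(s^\alpha+\A)^{-1},\qquad K=(s^\alpha+A_h)^{-1}P_h,\qquad \tK=(D(s)+A_h)^{-1}P_h.
\]
Let $v_h$ be the ordinary Galerkin solution of \eqref{eq:cap}, which uses the full history. Taking Laplace transforms and eliminating $y$ and $z$, we find
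\begin{equation}\label{eq:transf}
\hat v=K_0(\hat g+s^{\alpha-1}\hat f),\qquad \hat v_h=K(\hat g+s^{\alpha-1}\hat f),\qquad \widehat{\tv}=\tK(\hat g+\Theta\hat f).
\end{equation}
Put $e_j=s^\alpha-\delta_j$ and $\E=\sum_je_jQ_j$. Since $t_*^\alpha=h^2$ and $e^3>16$, the bound \eqref{eq:r} implies
\begin{equation}\label{eq:sum}
\sum_j|e_j|h_j^\ell\le Ch^{\ell-2}\big(|st_*|^{\alpha/2}+|st_*|\big)\qquad\text{for }\ell=2,3,4.
\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{lem:res}
For $s\in\Sigma$, with $C$ independent of $T$,
\[
\|\tK\|\le C\min\{1,|s|^{-\alpha}\},\qquad \|\tK-K\|\le Ch^2\min\{|st_*|,|st_*|^{-1}\}^{\alpha/2}.
\]
\end{lemma}
\begin{proof}
Let $\vartheta=\frac12\arg s$. By Lemma \ref{lem:rat}, for $\chi\in V_h$,
\begin{equation}\label{eq:coer}
\re\Big(e^{-i\vartheta}\ip{(D(s)+A_h)\chi,\chi}\Big)\ge\cos\frac{3\pi}8\Big(\sum_j|\delta_j|\,\|Q_j\chi\|^2+A(\chi,\chi)\Big).
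\end{equation}
Thus $\tK$ exists and $\|\tK\|\le C$. If $|st_*|\ge1$, then $|\delta_j|\ge c|s|^\alpha$ by \eqref{eq:rlow}. Both $\|\tK\|$ and $\|K\|$ are then at most $C|s|^{-\alpha}=Ch^2|st_*|^{-\alpha}$, and the claims follow.

Now let $|st_*|\le1$. For $\chi=\tK Q_j\phi$, inequality \eqref{eq:coer} and Lemma \ref{lem:Q} give
\[
\|\chi\|_1^2\le C|\ip{\phi,Q_j\chi}|\le Ch_j\|\phi\|\,\|\chi\|_1 .
\]
Hence $\|Q_i\tK Q_j\|\le Ch_ih_j$. Since $\|A_hK\|\le C$, Lemma \ref{lem:Q} also gives $\|Q_jK\|\le Ch_j^2$. By taking adjoints, $\|KQ_j\|\le Ch_j^2$.

The resolvent identities $\tK-K=K\E\tK=\tK\E K$ combine to give
\[
\tK-K=K\E K+K\E\tK\E K.
\]
Using $Q_j=Q_j^2$ and \eqref{eq:sum}, we conclude that
\[
\|\tK-K\|\le C\sum_j|e_j|h_j^4+C\Big(\sum_j|e_j|h_j^3\Big)^2\le Ch^2|st_*|^{\alpha/2}.
\]
In this range $h^2\le|s|^{-\alpha}$, so $\|\tK\|\le C|s|^{-\alpha}$ as well.
\end{proof}

\begin{theorem}\label{thm:semi}
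The system \eqref{eq:ode} has $O(M)$ unknowns, and it satisfies the following bounds.

{\rm(i)} If $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$ and the first choice in \eqref{eq:choice} is used, then for $0<t\le T$,
\[
\|u(t)-\tu(t)\|\le Ch^2\Big(\|u_0\|_2+\int_0^t(t-r)^{-(1+\alpha)/2}\|f(r)\|\,dr\Big).
\]

{\rm(ii)} If $u_0\in L_2(\Omega)$ and the second choice is used, the same holds with $t^{-\alpha}\|u_0\|$ in place of $\|u_0\|_2$.

{\rm(iii)} If $f=0$ and $g$ is arbitrary, then for $1\le q\le\infty$,
\[
\|v_h-\tv\|_{L_q(0,\infty;L_2)}\le Ch^2\|g\|_{L_q(0,\infty;L_2)}.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:ell} and the spectral theorem,
\begin{equation}\label{eq:gal}
\|K_0-K\|=\big\|(1+s^\alpha A_h^{-1}P_h)^{-1}(\A^{-1}-A_h^{-1}P_h)(1+s^\alpha\A^{-1})^{-1}\big\|\le Ch^2.
\end{equation}
Hence $\|K_0-\tK\|\le Ch^2$. Since $K\Pi_0=K$, the transform of $v-\tv$ is $(K_0-\tK)\hat g+F\hat f$, where
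\[
F=(K_0-K)s^{\alpha-1}+K(s^{\alpha-1}\Pi_0-\Theta)+(K-\tK)\Theta.
\]
By \eqref{eq:q} and orthogonality, $\|\Theta\|\le C|s|^{\alpha-1}$. For the middle term we use \eqref{eq:q}, the bound $\|KQ_j\|\le Ch_j^2$, which holds on all of $\Sigma$, and $\sum_je^{-m_j}h_j^2\le Ch^2$. This gives
\[
\|F(s)\|\le Ch^2\big(|s|^{\alpha/2-1}+|s|^{(\alpha-1)/2}\big).
\]
Integrating along the contour of Lemma \ref{lem:laplace}, we see that the inverse transform of $F$ is bounded by $Ch^2t^{-(1+\alpha)/2}$ on $(0,T]$.

In (i) we have $\hat g=-s^{-1}\A u_0$ and $\|u_0-R_hu_0\|\le Ch^2\|u_0\|_2$. In (ii) we have $\hat g=s^{\alpha-1}u_0$. Both estimates now follow from Lemma \ref{lem:laplace}.

For (iii), apply Lemma \ref{lem:laplace} to $K-\tK$ with $\mu=\pm\alpha/2$. The resulting convolution kernel is bounded by $Ch^2t^{-1}\min\{t/t_*,t_*/t\}^{\alpha/2}$. Its integral over $(0,\infty)$ is at most $Ch^2$, and Young's inequality finishes the proof.
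\end{proof}

\begin{remark}
Suppose that $f=f(t,u)$ is uniformly Lipschitz in $u\in L_2(\Omega)$, with $f(\cdot,0)$ bounded, and that $f(t,\tu)$ is used in \eqref{eq:ode}. Since $\|\tK\Theta\|\le C|s|^{-1}$, the kernel that acts on the source is bounded. Part (i), applied to the source $f(t,u(t))$, gives $\|u(t)-\tu(t)\|\le Ch^2+C\int_0^t\|u-\tu\|\,dr$, with $C$ depending on the data. By Gronwall's inequality the error is again $O(h^2)$.
\end{remark}

The same system works when the leading operator is nonlinear or depends on time. Let $\N(t,\cdot):H^1_0(\Omega)\to H^{-1}(\Omega)$ be measurable in $t$, with $\N(t,0)=0$ and
\[
\ip{\N(t,\phi)-\N(t,\psi),\phi-\psi}\ge c\|\phi-\psi\|_1^2,\qquad \|\N(t,\phi)-\N(t,\psi)\|_{-1}\le C\|\phi-\psi\|_1.
\]
Below, functions are extended by zero to $t<0$, and $\partial_t^\alpha$ is the Fourier multiplier $(i\xi)^\alpha$.

\begin{theorem}\label{thm:nonlin}
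Let $\partial_t^\alpha v+\N(t,v)=g$ on $(0,\infty)$, with $v\in L_2(H^2\cap H_0^1)$ and $\partial_t^\alpha v\in L_2(L_2)$. Let $\tv$ solve \eqref{eq:ode} with $f=0$ and with $\ip{\N(t,\tv),\chi}$ in place of $A(\tv,\chi)$. Then
\[
\|v-\tv\|_{L_2(0,\infty;H^1)}\le Ch\big(\|v\|_{L_2(0,\infty;H^2)}+\|\partial_t^\alpha v\|_{L_2(0,\infty;L_2)}\big).
\]
\end{theorem}
\begin{proof}
The system is globally Lipschitz and so has a unique solution. Testing its symmetric form \eqref{eq:forms} with $(\tv,y)$ shows that $\tv\in L_2(0,\infty;V_h)$. The equations then show that $y$ and $\tv'$ are square integrable. We may therefore use Plancherel's theorem, with $s=i\xi$.

Put $G=\|\hat v\|_2+|s|^\alpha\|\hat v\|$, and define the causal function $\psi$ by $\hat\psi=(1+st_*)^{-1}P_h\hat v$. We have $|st_*/(1+st_*)|\le|st_*|^{\alpha/2}=h|s|^{\alpha/2}$ and $\|\hat v\|_1^2\le C\|\hat v\|\,\|\hat v\|_2$. The $H^1$ stability and approximation properties of $P_h$ give
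\begin{equation}\label{eq:psi}
\|\hat v-\hat\psi\|_1\le ChG.
\end{equation}

For $\chi\in V_h$, let $[\chi]^2=\sum_j(\re\delta_j)\|Q_j\chi\|^2+\|\chi\|_1^2$, and note that $\re\delta_j\ge0$. Set $\rho=s^\alpha P_h\hat v-D(s)\hat\psi$. We claim that
\begin{equation}\label{eq:rho}
|\ip{\rho,\chi}|\le ChG\,[\chi].
\end{equation}
If $|st_*|\ge1$, then \eqref{eq:rlow} gives $\|\chi\|\le Ch[\chi]$ and $\|\rho\|\le C(|s|^\alpha+h^{-2})\|\hat v\|\le CG$. This proves \eqref{eq:rho} in that case.

If $|st_*|\le1$, then $\re s^\alpha\le\re\delta_j+|e_j|$, Lemma \ref{lem:Q} and \eqref{eq:sum} give $|s|^\alpha\|\chi\|^2\le C[\chi]^2$. Write $\rho=s^\alpha(P_h\hat v-\hat\psi)+P_h\E\hat\psi$. We have $\|Q_j\hat\psi\|\le\|Q_j\hat v\|+\|\hat v-P_h\hat v\|\le Ch_j^2G$, so
\[
|\ip{\rho,\chi}|\le hG|s|^{\alpha/2}\|\chi\|+CG\|\chi\|_1\sum_j|e_j|h_j^3\le ChG\,[\chi].
\]

Now subtract the equations for $v$ and $\tv$, test with $\eta=\tv-\psi$, and integrate in time. The assumptions on $\N$ yield
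\[
\int_\R[\hat\eta]^2\,d\xi\le C\int_\R|\ip{\rho,\hat\eta}|\,d\xi+C\|v-\psi\|_{L_2(H^1)}\|\eta\|_{L_2(H^1)}.
\]
By \eqref{eq:psi} and \eqref{eq:rho}, the left side is at most $Ch^2\int_\R G^2\,d\xi$. The triangle inequality completes the proof.
\end{proof}

\section{Fully-discrete solution}\label{sec:full}
Let $0=t_0<\dots<t_N=T$, with $I_n=(t_{n-1},t_n)$ and $\tau_n=t_n-t_{n-1}$. Since \eqref{eq:ode} is local in time, classical time stepping applies to it. We use the discontinuous Galerkin method of degree $p\ge0$ \cite[Chapter 12]{Thomee}. The analysis is in the spirit of generalized convolution quadrature \cite{GuoLF}.

On piecewise polynomials of degree at most $p$, define $\partial_\tau$ by
\[
\int_{I_n}(\partial_\tau Y)X\,dt=\int_{I_n}Y'X\,dt+\big(Y(t_{n-1}^+)-Y(t_{n-1}^-)\big)X(t_{n-1}^+)\qquad\text{for }X\in\mathbb P_p,
\]
with $Y(t_0^-)=0$. Let $P_\tau$ be the $L_2$ projection in time onto this space. The method is \eqref{eq:L} with $\partial_\tau$ in place of $d/dt$, and $P_\tau f$, $P_\tau g$ in place of $f$, $g$. We take $g=-\A u_0$ and let $U_h$ be $R_hu_0$ plus the computed approximation of $\tv$.

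On the reference interval $(0,1)$, define $B:\mathbb P_p\to\mathbb P_p$ by $(By,X)=(y',X)+y(0)\overline{X(0)}$. Then
\begin{equation}\label{eq:B}
2\re(By,y)=|y(0)|^2+|y(1)|^2.
\end{equation}
The operator $B$ is invertible, because $By=0$ forces first $y(0)=0$ and then $y'=0$. The following estimate is classical, and we include its short proof.

\begin{lemma}\label{lem:dg}
On any mesh, $\|(\partial_\tau+z)^{-1}\phi\|_{L_\infty(L_2)}\le C|z|^{-1}\|\phi\|_{L_\infty(L_2)}$ for $|\arg z|\le\pi/4$.
\end{lemma}
\begin{proof}
Put $\zeta=\tau_nz$ and $\sigma_n=|\zeta|/(1+|\zeta|)$. By \eqref{eq:B} and compactness, $\|(B+\zeta)^{-1}\|\le C/(1+|\zeta|)$. After rescaling $I_n$, the function $Y=(\partial_\tau+z)^{-1}\phi$ is given by
\begin{equation}\label{eq:step}
Y|_{I_n}=Y(t_{n-1}^-)\,y+\tau_n(B+\zeta)^{-1}\phi,\qquad y=(B+\zeta)^{-1}B1 .
\end{equation}
Here $\|y\|_{L_2(0,1)}\simeq(1+|\zeta|)^{-1}$, and \eqref{eq:B} gives
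\[
|y(1)|^2=1-|1-y(0)|^2-2\re\zeta\,\|y\|_{L_2(0,1)}^2.
\]
Using this identity for bounded $\zeta$, and $|y(1)|\le C/|\zeta|$ for large $\zeta$, we obtain $|y(1)|\le1-c\sigma_n$. Therefore
\[
\|Y(t_n^-)\|\le(1-c\sigma_n)\|Y(t_{n-1}^-)\|+C\sigma_n|z|^{-1}\|\phi\|_{L_\infty(L_2)}.
\]
Induction bounds the nodal values, and \eqref{eq:step} then bounds $Y$.
\end{proof}

We use meshes that satisfy
\begin{equation}\label{eq:mesh}
\tau_n\le C\big(t_*+\tau t_n^{1-1/\gamma}\big),\qquad \gamma>(p+1)/\alpha.
\end{equation}
The graded mesh $t_n=(n\tau)^\gamma$ with $\tau=T^{1/\gamma}/N$ is an example. It remains one if its shortest steps are merged so that every step is at least $t_*$.

\begin{theorem}\label{thm:dg}
Assume \eqref{eq:mesh}. Suppose that $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$ and that $\|u_0\|_2+t^\ell\|f^{(\ell)}(t)\|\le M_0$ for $0\le\ell\le p+1$ and $0<t\le T$. Then
\[
\|u-U_h\|_{L_\infty(0,T;L_2)}\le CM_0(\tau^{p+1}+h^2).
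\]
The method stores $O(M)$ numbers. Each step takes $O(M)$ operations and the solution of $p+1$ linear systems on $V_h$, whose matrices can be applied in $O(M)$ operations.

If $\tau_n\ge t_*$, the forms of these systems, multiplied by a number of modulus one, are uniformly bounded and coercive in the norm $(\tau_n^{-\alpha}\|\chi\|^2+A(\chi,\chi))^{1/2}$.
\end{theorem}

The last statement means that any uniform preconditioner for the usual $L1$ matrix, such as multigrid, gives an iteration with a mesh-independent rate.

\begin{proof}
For $s\in\partial\Sigma$, let $\Delta(s)\phi=y-Y$, where
\[
y(t)=\int_0^te^{s(t-r)}\phi(r)\,dr,\qquad Y=(\partial_\tau-s)^{-1}P_\tau\phi.
\]
The contour $\partial\Sigma$, oriented upwards, encloses the spectrum of $-\mathbf L$. Apply Cauchy's formula to \eqref{eq:L} and to its discretization. By \eqref{eq:transf}, we get
\begin{equation}\label{eq:rep}
\tu-U_h=\frac1{2\pi i}\int_{\partial\Sigma}\big(\tK\Theta\,\Delta(s)f+\tK\,\Delta(s)g\big)\,ds.
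\end{equation}

Let $\pi_\tau y$ be the piecewise polynomial that matches $y$ at each $t_n^-$ and has the same moments of degree less than $p$ on each $I_n$. Integration by parts gives $\partial_\tau\pi_\tau y=P_\tau y'$. Hence $(\partial_\tau-s)(Y-\pi_\tau y)=sP_\tau(\pi_\tau y-y)$, and Lemma \ref{lem:dg} yields
\[
\|\Delta(s)\phi\|_{L_\infty(L_2)}\le C\|y-\pi_\tau y\|_{L_\infty(L_2)}.
\]

Take $\phi=f$ or $\phi=g$. Applying powers of $t\partial_t$ to $y(t)=t\int_0^1e^{st(1-r)}\phi(tr)\,dr$ shows that
\[
t^\ell\|y^{(\ell)}(t)\|\le CM_0\,t\int_0^1e^{-c|s|t(1-r)}\,dr\le CM_0\min\{t,|s|^{-1}\}\qquad\text{for }\ell\le p+1.
\]
It follows that $\|y-\pi_\tau y\|\le CM_0(\tau_n/t_n)^{p+1}\min\{t_n,|s|^{-1}\}$ on $I_n$. Here we use Taylor's theorem if $\tau_n\le t_n/2$, and the boundedness of $\pi_\tau$ otherwise.

Put $\beta=(p+1)/\gamma<\alpha$. By \eqref{eq:mesh}, $(\tau_n/t_n)^{p+1}\le C\min\{1,t_*/t_n\}+C\tau^{p+1}t_n^{-\beta}$. Thus
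\[
\|\Delta(s)\phi\|_{L_\infty(L_2)}\le CM_0\big(\min\{t_*,|s|^{-1}\}+\tau^{p+1}\min\{T,|s|^{-1}\}^{1-\beta}\big).
\]
Both $\|\tK\|$ and $\|\tK\Theta\|$ are bounded by $C|s|^{\alpha-1}$ for $|s|\le1$, and by $C|s|^{-\alpha}$ for $|s|\ge1$. So \eqref{eq:rep} is bounded by $CM_0(t_*^\alpha+\tau^{p+1})$. Since $t_*^\alpha=h^2$, Theorem \ref{thm:semi}(i) gives the error estimate.

Only the end values of the unknowns pass from one step to the next, so \eqref{eq:dim} bounds the storage. On $I_n$, each coordinate of $y_{jk}$ and $z_{jk}$ is eliminated by a solve of size $p+1$. This leaves a system with the operator $D(B/\tau_n)+A_h$. The Schur form of $B$ reduces it to $p+1$ systems with operators $D(s)+A_h$, where $s\tau_n$ is an eigenvalue of $B$. Their matrices are applied by the transform described in section \ref{sec:method}.

These values of $s$ satisfy $\re s\ge0$ and $|s|\simeq1/\tau_n$. If $\tau_n\ge t_*$, then Lemma \ref{lem:Q} and \eqref{eq:sum} give $\sum_j|e_j|\,\|Q_j\chi\|^2\le CA(\chi,\chi)$. Therefore
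\[
\sum_j|\delta_j|\,\|Q_j\chi\|^2+A(\chi,\chi)\simeq\tau_n^{-\alpha}\|\chi\|^2+A(\chi,\chi).
\]
Coercivity follows from \eqref{eq:coer}, and boundedness from the Cauchy--Schwarz inequality.
\end{proof}

The idea can also be applied directly to the $L1$ scheme for the Caputo problem, without changing the matrix that is inverted. Let $\phi_i$ be the hat functions of the time mesh, and put $\nu=-\omega_{1-\alpha}'$. The scheme reads
\begin{equation}\label{eq:l1}
\frac{\tau_n^{-\alpha}}{\Gamma(2-\alpha)}V^n+A_hV^n=P_h\Big(g^n+\sum_{i=1}^{n-1}c_{ni}[\nu]V^i\Big),\qquad c_{ni}[\nu]=\int\phi_i(t)\,\nu(t_n-t)\,dt.
\end{equation}
Let $\tau_*=\min_n\tau_n$ and $L_h=\log(e+1/h)$. Given a tolerance $\epsilon$, put $H=(\epsilon\tau_*^\alpha)^{1/4}L_h^{-1/2}$. Set $\nu_j=0$ if $h_j\le H$. Otherwise set
\[
\nu_j(t)=\tau_*^{-1-\alpha}\sum_{|k|\le\bar km^2}w_kx_ke^{-x_kt/\tau_*},\qquad m=\lceil5\log(h_j/H)\rceil .
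\]
Define $\widetilde V^n$ by \eqref{eq:l1}, with $\sum_jc_{ni}[\nu_j]Q_j$ in place of $c_{ni}[\nu]$.

\begin{theorem}\label{thm:l1}
There are constants $c$ and $C$, independent of $T$ and of the time mesh, such that for $\epsilon\le c\tau_*^\alpha$,
\[
\max_n\|V^n-\widetilde V^n\|\le C\epsilon\max_n\|g^n\|.
\]
At most $CL_h^{d/2}(\epsilon\tau_*^\alpha)^{-d/4}$ numbers are carried from one step to the next.
\end{theorem}

For example, $\tau_*=h$ and $\epsilon=h^2$ give a history of size $O(M^{(2+\alpha)/4}L_h^{d/2})=o(M)$.

\begin{proof}
For a single exponential $e^{-xt}$, the history sum on level $j$ lies in $W_j$. It is updated by multiplying by $e^{-x\tau_{n+1}}$ and adding a multiple of $Q_j\widetilde V^n$. The storage is therefore at most
\[
C\sum_{h_j>H}\big(1+\log(h_j/H)\big)^2h_j^{-d}\le CH^{-d}.
\]

All norms in the rest of the proof are maximum norms in $n$. By \eqref{eq:q}, integration of $e^{st}s(q_m(s)-s^{\alpha-1})$ along the contour of Lemma \ref{lem:laplace} gives
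\[
\Big|\nu(t)-\sum_{|k|\le\bar km^2}w_kx_ke^{-x_kt}\Big|\le Ce^{-m}\big(t^{-1-\alpha/2}+t^{-(3+\alpha)/2}\big).
\]
Let $\mathbf E_j$ be the strictly lower triangular matrix with entries $c_{ni}[\nu-\nu_j]$. We have $\sum_{i<n}\phi_i(t_n-t)\le\min\{1,t/\tau_*\}$, so after rescaling,
\[
\|\mathbf E_j\|\le\int_0^\infty\min\{1,t/\tau_*\}\,|\nu-\nu_j|\,dt\le C\tau_*^{-\alpha}\min\{1,(H/h_j)^5\}.
\]

Write \eqref{eq:l1} as $(\mathbf D+A_h)V=P_hg$. The scalar matrix $\mathbf D$ is diagonally dominant, because its $n$th diagonal entry equals $\int_0^\infty\min\{1,t/\tau_n\}\nu(t)\,dt$. Hence $\|(\mathbf D+z)^{-1}\|\le1/\re z$ for $\re z>0$.

Let $\lambda_1$ be the least eigenvalue of $\A$. Integrating around the spectrum of $A_h$, along the rays $z=\lambda_1/2+re^{\pm i\pi/4}$, gives
\[
\mathcal R:=(\mathbf D+A_h)^{-1}P_h=\frac1{2\pi i}\int(\mathbf D+z)^{-1}(z-A_h)^{-1}P_h\,dz.
\]
By Lemma \ref{lem:Q},
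\[
\|Q_j\mathcal R\|+\|\mathcal RQ_j\|\le C\int\min\{h_j^2,|z|^{-1}\}\frac{|dz|}{|z|}\le CL_hh_j^2.
\]
With $\mathbf E=\sum_j\mathbf E_jQ_j$, summation over $j$ yields
\[
\|\mathcal R\mathbf E\|\le CL_hH^2\tau_*^{-\alpha}=C(\epsilon\tau_*^{-\alpha})^{1/2}\le\tfrac12,\qquad
\|\mathcal R\mathbf E\mathcal R\|\le CL_h^2H^4\tau_*^{-\alpha}=C\epsilon.
\]
The result now follows from $(1+\mathcal R\mathbf E)(V-\widetilde V)=\mathcal R\mathbf E\mathcal Rg$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Fix an integer $r\ge0$ and a node $t^\circ\in[T/2,3T/4]$, and take $u_0=0$. Let $\mathcal F$ be the set of sources in the unit ball of $C^r([0,T];L_2)$ that are supported in $(0,t^\circ)$.

A \emph{one-pass method with storage $k$} is one whose outputs $U^n$ for $t_n>t^\circ$ depend on $f\in\mathcal F$ only through a state $\Phi(f)\in\R^k$, with $\Phi$ continuous. Thus it may be nonlinear, but it may not reread past data. Its error is
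\[
\epsilon=\sup_{f\in\mathcal F}\max_{t_n>t^\circ}\|U^n-u(t_n)\|.
\]
By the Borsuk--Ulam theorem, the unit sphere of any $(k+1)$-dimensional space of such sources contains an $f$ with $\Phi(f)=\Phi(-f)$. For this $f$,
\begin{equation}\label{eq:borsuk}
\epsilon\ge\max_{t_n>t^\circ}\|u(t_n)\|.
\end{equation}

We say that a method \emph{compresses only the kernel} if its state is a list of functions in $V_h$, and all of them are multiples of an eigenfunction $\varphi_h$ of $A_h$ whenever $f=\psi(t)\varphi_h$. This holds for every method built from scalar linear combinations, products with $A_h$ and solves with shifts of $A_h$. It includes the fast methods cited in the introduction.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\A$. On an eigenfunction with eigenvalue $\lambda$, the solution of \eqref{eq:rl} is the convolution of $f$ with the Mittag-Leffler function \cite{GKMR}
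\begin{equation}\label{eq:ml}
E_\alpha(-\lambda t^\alpha)=\int_0^\infty e^{-xt}\varrho_\lambda(x)\,dx,\qquad
\varrho_\lambda(x)=\frac{\pi^{-1}\sin(\alpha\pi)\,\lambda x^{\alpha-1}}{x^{2\alpha}+2\lambda x^\alpha\cos\alpha\pi+\lambda^2}.
\end{equation}

\begin{theorem}\label{thm:lower}
{\rm(i)} Every one-pass method with storage $k$ and error $\epsilon$ satisfies $k+1\ge c\,\epsilon^{-d/2}$. In particular, an error $O(h^2)$ requires storage of order $M$.

{\rm(ii)} Suppose that a one-pass method compresses only the kernel, that $\epsilon\le C_0h^2$, and that $\max_n\tau_n\le h^\eta$ for some fixed $\eta>0$. Then, for small $h$, it stores at least $c\log^2(1/h)$ functions in $V_h$.

The constants may depend on $r$, and in {\rm(ii)} also on $C_0$ and $\eta$.
\end{theorem}
\begin{proof}
(i) Take $f=\psi(t)\varphi$. Here $\psi\ge0$ is a fixed smooth bump supported in $(0,T/2)$, and $\varphi$ ranges over the span of the first $k+1$ eigenfunctions of $\A$. Restricting the integral in \eqref{eq:ml} to $1\le x\le2$ gives $E_\alpha(-\lambda t^\alpha)\ge c/\lambda$ for $t\le T$ and $\lambda\ge\lambda_1$. Hence
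\[
\|u(T)\|\ge c\|\varphi\|/\lambda_{k+1}\ge c(k+1)^{-2/d}\|\varphi\|,
\]
and \eqref{eq:borsuk} applies.

(ii) Let $\varphi_h$ be a normalized first eigenfunction of $A_h$. Its eigenvalue satisfies $\lambda\simeq1$. By \eqref{eq:gal} and Lemma \ref{lem:laplace}, the Galerkin solution $u_h$ is within $Ch^2$ of $u$ for $f\in\mathcal F$. For sources $\psi(t)\varphi_h$, a state of $k$ functions amounts to $k$ real numbers.

Let $m=\lfloor c_0\log(1/h)\rfloor$ with $c_0$ small, and put $\delta=Te^{-m}/8$. For small $h$ we have $\delta\le1$ and $\max_n\tau_n\le\delta/m$. We can therefore choose
\[
y_i\in[2\delta e^{(i-1)/m},\,2\delta e^{(i-1/2)/m}],\qquad1\le i\le m^2,
\]
so that $t^\circ+s_i$ is a node, where $s_i=y_i-\delta$. Note that $2\delta\le y_i\le T/4$.

Fix a nonnegative $\psi\in C_c^\infty(0,1)$ with integral one. For $\mathbf a\in\R^{m^2}$, set
\[
f(t)=\varphi_h\sum_i\frac{a_i}\delta\,\psi\Big(\frac{t^\circ-s_i-t}\delta\Big).
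\]
This source is supported in $(0,t^\circ)$, and $\|f\|_{C^r}\le e^{Cm}|\mathbf a|$. By \eqref{eq:ml}, $u_h(t^\circ+s_l)=(\mathbf H\mathbf a)_l\,\varphi_h$, where
\[
\mathbf H_{li}=\int_0^\infty e^{-x(s_l+s_i)}\hat\psi(\delta x)\varrho_\lambda(x)\,dx.
\]
We have $\hat\psi(\delta x)\ge e^{-\delta x}$ and $\varrho_\lambda(x)\ge c(1+x)^{-2}\ge c\delta^2e^{-\delta x}$. Thus $\mathbf H\ge c\delta^2\mathbf C$ as quadratic forms, where $\mathbf C_{li}=1/(y_l+y_i)$.

Since $|\log(y_i/y_l)|\ge|i-l|/(2m)$, the inversion formula for Cauchy matrices gives
\[
(\mathbf C^{-1})_{ii}=2y_i\prod_{l\ne i}\Big(\frac{y_i+y_l}{y_i-y_l}\Big)^2
\le T\prod_{l\ge1}\coth^4\frac l{4m}
\le T\exp\Big(16m\int_0^\infty\log\coth x\,dx\Big).
\]
Hence $\operatorname{tr}\mathbf C^{-1}\le e^{Cm}$, and the least eigenvalue of $\mathbf H$ is at least $e^{-Cm}$. On this $m^2$-dimensional space of sources we therefore have
\[
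\max_l\|u_h(t^\circ+s_l)\|\ge e^{-Cm}\|f\|_{C^r},
\]
with $C$ independent of $c_0$. If fewer than $m^2$ functions were stored, \eqref{eq:borsuk} would give $e^{-Cm}\le(C_0+C)h^2$. This is false when $c_0$ and $h$ are small.
\end{proof}

\begin{remark}
On uniform meshes, Theorem \ref{thm:l1} is sharp up to the logarithm whenever its bound is below $M$. Let $\mu=\tau_*^{-\alpha}/\Gamma(2-\alpha)$, $g^1\in V_h$ and $g^2=0$. Then $V^2=(2-2^{1-\alpha})\mu(\mu+A_h)^{-2}g^1$. The $k$th eigenvalue of $A_h$ is at most $Ck^{2/d}$. If $\epsilon\le c\tau_*^\alpha$, the argument of part (i) shows that reproducing $V^2$ to within $\epsilon$ for all $\|g^1\|\le1$ requires $k+1\ge\min\{M,c(\epsilon\tau_*^\alpha)^{-d/4}\}$. So the whole history costs about as much as one step of it.
\end{remark}

Finally, we compare subdiffusion with diffusion, independently of any discretization. For $0<\alpha\le1$, let $v$ be the causal solution of $\partial_t^\alpha v+\A v=g$ on the whole line. Here $g$ lies in the unit ball of $L_2(\R;L_2)$ and vanishes for $t>0$. Let $n_\alpha(\epsilon)$ be the least number of continuous real functionals of $g$ from which $v$ can be recovered to within $\epsilon$ in $L_2(0,\infty;L_2)$. This is the size of the best possible restart file. The proof below uses the Hankel operator and its trace, both familiar in linear systems theory.

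\begin{theorem}\label{thm:weyl}
Let $0<\alpha<1$ and $d\ge2$. Then $\lim_{\epsilon\to0}n_\alpha(\epsilon)/n_1(\epsilon)$ exists. It equals $1$ if $d=2$, and it lies in $(0,1)$ if $d\ge3$.
\end{theorem}
\begin{proof}
The map from $g(-\cdot)$ to $v|_{t>0}$ is the orthogonal sum of the operators $\mathcal H_{\lambda_i}$ on $L_2(0,\infty)$. Here $\mathcal H_\lambda$ has the kernel $k_\lambda(t+t')$, with $\hat k_\lambda(s)=(s^\alpha+\lambda)^{-1}$. By rescaling time, $\mathcal H_\lambda$ is unitarily equivalent to $\lambda^{-1}\mathcal H_1$.

Since $k_1=-\frac d{dt}E_\alpha(-t^\alpha)$, formula \eqref{eq:ml} gives
\[
\mathcal H_1=\int_0^\infty x\varrho_1(x)\,e^{-x\cdot}\otimes e^{-x\cdot}\,dx,\qquad \operatorname{tr}\mathcal H_1=\frac12\int_0^\infty\varrho_1\,dx=\frac12.
\]
This operator is positive and injective. So it has infinitely many eigenvalues $\sigma_l>0$, and $\sum_l2\sigma_l=1$. For $\alpha=1$ the corresponding operator has rank one, with eigenvalue $1/2$.

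The number $n_\alpha(\epsilon)$ equals the number of eigenvalues $\sigma_l/\lambda_i$ that exceed $\epsilon$. Indeed, spectral truncation gives one inequality and the Borsuk--Ulam theorem gives the other. With $\Lambda(\lambda)=\#\{i:\lambda_i<\lambda\}$, we obtain
\[
n_\alpha(\epsilon)=\sum_l\Lambda(\sigma_l/\epsilon),\qquad n_1(\epsilon)=\Lambda\big(1/(2\epsilon)\big).
\]
By Weyl's law, $\lambda^{-d/2}\Lambda(\lambda)$ is bounded and has a positive limit as $\lambda\to\infty$. Dominated convergence gives $n_\alpha(\epsilon)/n_1(\epsilon)\to\sum_l(2\sigma_l)^{d/2}$, and the claim follows.
\end{proof}

\section{Concluding remarks}
Subdiffusion can be computed to the accuracy of linear finite elements, and to any order in time, with the same order of storage as classical diffusion. The factor $\log^2M$ in existing fast methods comes from treating all spatial scales alike, and it is unavoidable for methods that do so.

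Some limitations remain. The Crank--Nicolson-type scheme of \cite{Mustapha} is not itself compressed here; the case $p=1$ of Theorem \ref{thm:dg} attains its order instead. Our constants depend on $\alpha$ and have not been optimized, and no numerical experiments are reported. Best rational approximations should give much shorter exponential sums than those of Lemma \ref{lem:rat}. We have not treated higher-degree elements or locally refined spatial meshes.

\end{document}
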